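\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sub-solutions and Hopf's lemma: a short proof]{A short proof of the sub-solution estimate and Hopf's lemma for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Zhang that $(-\Delta)^s_p(1-|x|^2)^s_+$ is bounded in the unit ball of $\R^n$. It rests on one application of the mean value theorem and two substitutions in one variable. It also gives positivity and an explicit upper bound, which is exact for $p=2$. The point-wise Hopf's lemma is then deduced.
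\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $n\ge1$, $s\in(0,1)$, $p\ge2$ and $G(t)=|t|^{p-2}t$. The fractional $p$-Laplacian is
\[
(-\Delta)^s_pu(x)=C_{n,s,p}\lim_{\epsilon\to0}\int_{|y-x|>\epsilon}\frac{G(u(x)-u(y))}{|x-y|^{n+sp}}\dd y,
\]
where $C_{n,s,p}>0$ is a normalization. The limit exists if $u$ is $C^{1,1}$ near $x$ and belongs to
\[
\mathcal L_{sp}:=\Big\{u\in L^{p-1}_{loc}(\R^n)\ \Big|\ \int_{\R^n}\frac{|u(y)|^{p-1}}{1+|y|^{n+sp}}\dd y<\infty\Big\}.
\]

When $p=2$, the operator maps $(1-|x|^2)^s_+$ to a function that is constant in the unit ball $B_1$. This goes back to Ronald Getoor \cite{Getoor}; see \cite{Dyda,CFGQ} for other proofs. When $p>2$, the image need not be constant, but Zaizheng Li and Qidi Zhang prove in \cite[Theorem 1]{LZ} that it is bounded. Our main purpose is to give a short proof of their theorem, in the following more precise form.

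\begin{Theorem}[Sub-solutions]\label{thm1}
Let $n\ge1$, $s\in(0,1)$, $p\ge2$ and $u(x)=(1-|x|^2)^s_+$. Then for every $x\in B_1$,
\begin{equation}\label{main}
0<(-\Delta)^s_pu(x)\le C_{n,s,p}\,M,\qquad M:=(p-1)\,2^{s(p-2)}\,\frac{|S^{n-1}|}{2}\,\frac{\pi}{\sin\pi s}.
\end{equation}
For $p=2$ the upper bound is an equality.
\end{Theorem}

The proof in \cite{LZ} expands the integral as $|x|\to1$, estimates the remainders one by one, and shows that the coefficient of $(1-|x|)^{-s}$ vanishes. This takes three steps for $n=1$ and fourteen more for $n\ge2$. Another approach to estimates of this kind is due to Antonio Iannizzotto, Sunra Mosconi and Marco Squassina \cite[Section 3]{IMS}. They show that $(x_n)^s_+$ solves the homogeneous equation in the half space, and then study the operator under $C^{1,1}$ changes of variables. In this way they bound $(-\Delta)^s_p\operatorname{dist}^s(\cdot,\Omega^c)$, in the weak sense, near the boundary of a $C^{1,1}$ domain $\Omega$.

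We compare $u$ with $\ell^s_+$, where $\ell$ is the affine function tangent to $1-|y|^2$ at $x$. This idea is taken from Xavier Ros-Oton and Joaquim Serra \cite[Propositions 2.3 and 2.6]{RS}. They use it for linear operators in general domains, and bound the error by splitting the integral into regions and using a dyadic coarea estimate. Two observations make it effective here.
\begin{itemize}
\item Both $u$ and $\ell^s_+$ are globally $s$-H\"older continuous. The factor $|x-y|^{s(p-2)}$ supplied by the mean value theorem therefore turns the kernel $|x-y|^{-n-sp}$ into $|x-y|^{-n-2s}$, and $p$ disappears from the error integral.
\item On each line through $x$, one substitution turns the error integral into a constant which depends neither on $x$ nor on the line.
\end{itemize}
Consequently, all dimensions and all points of $B_1$ are treated together, with no decomposition into regions and no case distinction in $s$ or $p$. Nothing from the papers above is assumed. In particular, the half-space identity is proved below, and Getoor's formula comes out as the case $p=2$.

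The application of Theorem \ref{thm1} in \cite[Theorem 2]{LZ} is a point-wise Hopf's lemma, which we also prove. We say that $\Omega$ satisfies the uniform interior ball condition if, for some $\varrho>0$, every $z\in\partial\Omega$ lies on the boundary of a ball $B_\varrho(y)\subset\Omega$.

\begin{Theorem}[Hopf]\label{thm2}
Let $s\in(0,1)$, $p\ge2$, and let $\Omega$ be a bounded domain satisfying the uniform interior ball condition. Suppose that $c$ is bounded and that $u\in C^{1,1}_{loc}(\Omega)\cap\mathcal L_{sp}$ satisfies, at every point,
\begin{equation}\label{super}
\begin{cases}
(-\Delta)^s_pu+c(x)u\ge0,&x\in\Omega,\\
u>0,&x\in\Omega,\\
u=0,&x\in\R^n\setminus\Omega.
\end{cases}
\end{equation}
Then there is $C>0$ such that $u(x)\ge C\operatorname{dist}(x,\partial\Omega)^s$ for all $x\in\Omega$.
\end{Theorem}

The assumption $c\ge0$ of \cite{LZ} is not needed. For weak super-solutions, Hopf's lemmas are proved by Leandro Del Pezzo and Alexander Quaas \cite{DQ}, by Wenxiong Chen, Congming Li and Shijie Qi \cite{CLQ}, and by Pablo Ochoa and Ariel Salort \cite{OS}. As in \cite{CLQ,LZ,OS}, the mechanism is that a set on which $u$ is bounded below contributes a fixed negative amount to the operator. We use it directly at a minimum point. The H\"older estimate \cite[Theorem 3]{LZ} is independent of these two theorems and is not considered here.

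Section 2 computes two integrals on the real line. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\section{Preliminaries}

Both computations involve the function
\[
g(r):=r^s_+-(r-1)^s_+,\qquad r\in\R.
\]
It is locally absolutely continuous, it vanishes for $r\le0$, it equals $r^s$ on $[0,1]$, and $0<g(r)\le s(r-1)^{s-1}$ for $r>1$. In particular $g(r)\to0$ as $r\to\infty$.

The first lemma is the half-line identity of \cite{IMS}, which is equivalent to \cite[(3.3)]{LZ}.

\begin{Lemma}\label{half}
Fix $a>0$. Then, uniformly for $|b|\le2$,
\[
\lim_{\epsilon\to0}\int_{|t|>\epsilon}\frac{G\big(a^s-(a+bt)^s_+\big)}{|t|^{1+sp}}\dd t=0.
\]
\end{Lemma}

\begin{proof}
The integrand vanishes if $b=0$, so by symmetry we may take $b>0$. Substitute $t=-a/(br)$ for $t<0$ and $t=a/(br)$ for $t>0$. The argument of $G$ becomes $(a/r)^sg(r)$ and $-(a/r)^sg(r+1)$ respectively. Hence the integral equals $a^{-s}b^{sp}\Phi(R)$, where $R=a/(b\epsilon)\ge a/(2\epsilon)$ and
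\[
\Phi(R)=\int_0^Rg(r)^{p-1}r^{s-1}\dd r-\int_0^Rg(r+1)^{p-1}r^{s-1}\dd r.
\]
Shift the variable by $1$ in the second integral. Since $g'(r)/s=r^{s-1}-(r-1)^{s-1}\chi_{\{r>1\}}$, we get for $R>1$
\[
\Phi(R)=\frac1s\int_0^Rg^{p-1}g'\dd r-\int_R^{R+1}g(r)^{p-1}(r-1)^{s-1}\dd r.
\]
The first term equals $g(R)^p/(sp)$. Both terms tend to $0$ as $R\to\infty$.
\end{proof}

The second lemma is proved by summing over the two roots of a quadratic equation, as in the classical Cauchy--Schl\"omilch substitution (see \cite{Glasser}).

\begin{Lemma}\label{roots}
For all $a>0$ and $b\in\R$,
\[
\int_{\R}g\Big(\frac{a+bt}{t^2}\Big)\frac{\mathrm dt}{|t|}=\int_0^\infty g(v)\frac{\mathrm dv}{v}=\frac{\pi}{\sin\pi s}.
\]
\end{Lemma}

\begin{proof}
For $v>0$, the solutions of $(a+bt)/t^2=v$ are $t_+(v)$ and $-t_-(v)$, where
\[
t_\pm(v)=\frac{2a}{\sqrt{b^2+4av}\mp b}>0.
\]
These two solutions parametrize the positive and the negative part of $\{t\ne0: a+bt>0\}$, and the integrand vanishes outside this set. The functions $t_\pm$ are decreasing and $t_+t_-=a/v$. Therefore
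\[
\frac{|t_+'|}{t_+}+\frac{|t_-'|}{t_-}=-\big(\log(t_+t_-)\big)'=\frac1v,
\]
which proves the first equality.

The integral $\int_0^\infty g(v)\dd v/v$ is finite by the bounds on $g$, and this is all that boundedness requires. To find its value, write $g(v)=s\int_0^{\min\{1,v\}}(v-\lambda)^{s-1}\dd\lambda$, exchange the integrals and put $v=\lambda(1+w)$. The result is
\[
\int_0^1s\lambda^{s-1}\dd\lambda\int_0^\infty\frac{w^{s-1}}{1+w}\dd w=\frac{\pi}{\sin\pi s}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Fix $x\in B_1$ and put $a=1-|x|^2>0$. For $\theta\in S^{n-1}$ put $b=-2x\cdot\theta$, so that $|b|\le2$ and $u(x+t\theta)=(a+bt-t^2)^s_+$. For $t\neq0$ define
\[
P:=u(x)-u(x+t\theta)=a^s-(a+bt-t^2)^s_+,\qquad Q:=a^s-(a+bt)^s_+.
\]

\medskip\noindent
Step 1. We compare $G(P)$ with $G(Q)$. The functions $y\mapsto(1-|y|^2)_+$ and $t\mapsto(a+bt)_+$ are $2$-Lipschitz, and $|\alpha^s-\beta^s|\le|\alpha-\beta|^s$ for $\alpha,\beta\ge0$. Hence $|P|,|Q|\le(2|t|)^s$. By the definition of $g$,
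\[
P-Q=|t|^{2s}\,g\Big(\frac{a+bt}{t^2}\Big)\ge0.
\]
Since $G'(\tau)=(p-1)|\tau|^{p-2}$, the mean value theorem gives
\begin{equation}\label{key}
0\le\frac{G(P)-G(Q)}{|t|^{1+sp}}\le(p-1)\,2^{s(p-2)}\,g\Big(\frac{a+bt}{t^2}\Big)\frac1{|t|}.
\end{equation}
The first inequality is strict when $a+bt>0$, and the second is an equality when $p=2$.

\medskip\noindent
Step 2. We integrate. In polar coordinates centered at $x$, with counting measure on $S^0$ if $n=1$,
\[
\int_{|y-x|>\epsilon}\frac{G(u(x)-u(y))}{|x-y|^{n+sp}}\dd y=\frac12\int_{S^{n-1}}\int_{|t|>\epsilon}\frac{G(P)}{|t|^{1+sp}}\dd t\dd\theta.
\]
By Lemma \ref{half}, the same integral with $G(Q)$ in place of $G(P)$ tends to $0$ as $\epsilon\to0$. Subtracting it and using monotone convergence, we obtain
\[
(-\Delta)^s_pu(x)=\frac{C_{n,s,p}}2\int_{S^{n-1}}\int_\R\frac{G(P)-G(Q)}{|t|^{1+sp}}\dd t\dd\theta.
\]
By \eqref{key} and Lemma \ref{roots}, the inner integral is positive and at most $(p-1)2^{s(p-2)}\pi/\sin\pi s$, with equality when $p=2$. This proves Theorem \ref{thm1}. \qed

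\begin{remark}
For $n=1$, $s=\frac12$ and $p=2,4,6,8$, the constant $M$ equals $\pi$, $6\pi$, $20\pi$, $56\pi$. The corresponding suprema listed in \cite[Proposition 6.1]{LZ}, where $C_{n,s,p}$ is omitted, are $\pi$, $3\pi$, $15\pi/2$, $35\pi/2$.
\end{remark}

\section{Hopf's lemma}

In this section $u$, $c$ and $\Omega$ are as in Theorem \ref{thm2}. Since $u$ is nonnegative, continuous in $\Omega$ and zero elsewhere, it is lower semicontinuous in $\R^n$. For $p\ge2$, the integral of $|\tau|^{p-2}$ over an interval of given length is smallest when the interval is centered at $0$. This gives the standard inequality
\begin{equation}\label{gain}
G(t)-G(t-h)=(p-1)\int_{t-h}^t|\tau|^{p-2}\dd\tau\ge2^{2-p}h^{p-1},\qquad t\in\R,\ h\ge0.
\end{equation}

\begin{Lemma}\label{spread}
For every $\kappa>0$ there is $\eta>0$ with the following property. If $0<r\le1$, $B_r(x_0)\subset\Omega$, and $u\ge\kappa r^s$ on some ball $D\subset B_{3r}(x_0)$ of radius $r/2$, then
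\[
u(x)\ge\eta\,(r-|x-x_0|)^s\qquad\text{for all }x\in B_r(x_0).
\]
\end{Lemma}

\begin{proof}
Let $\psi(x)=r^s(1-|x-x_0|^2/r^2)^s_+$. Then $(r-|x-x_0|)^s_+\le\psi(x)\le r^s$. By Theorem \ref{thm1} and scaling, $(-\Delta)^s_p\psi\le C_{n,s,p}Mr^{-s}$ in $B_r(x_0)$.

Let $0<\eta\le\kappa/2$, and suppose that $w=u-\eta\psi$ is negative somewhere. As $w$ is lower semicontinuous and is nonnegative outside $B_r(x_0)$, it attains a negative minimum over $\R^n$ at some $x\in B_r(x_0)$. The function $h(y)=w(y)-w(x)$ is nonnegative in $\R^n$ and at least $\kappa r^s/2$ on $D$. By \eqref{gain},
\[
G(u(x)-u(y))\le\eta^{p-1}G(\psi(x)-\psi(y))-2^{2-p}h(y)^{p-1},\qquad y\in\R^n.
\]
We integrate this against the kernel and use $|x-y|<4r$ for $y\in D$. The result is
\[
(-\Delta)^s_pu(x)\le C_{n,s,p}\,(M\eta^{p-1}-\gamma)\,r^{-s},\qquad
\gamma:=2^{2-p}(\kappa/2)^{p-1}\,|B_{1/2}|\,4^{-n-sp}.
\]
On the other hand, $0<u(x)<\eta r^s\le\eta r^{-s}$, so \eqref{super} gives $(-\Delta)^s_pu(x)\ge-\eta r^{-s}\sup|c|$. Thus
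\[
C_{n,s,p}\,\gamma\le C_{n,s,p}\,M\eta^{p-1}+\eta\sup|c|.
\]
This is false once $\eta$ is below a threshold that does not depend on $r$, $x_0$ or $D$. For such $\eta$ we have $u\ge\eta\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We may assume that the radius $\varrho$ in the interior ball condition is at most $1$. On the compact set $\{x\in\Omega:\delta(x)\ge\varrho/2\}$ the function $u$ has a minimum $m>0$, so the conclusion holds there. Lemma \ref{spread} with $r=\varrho$, $\kappa=m\varrho^{-s}$ and $D=B_{\varrho/2}(y)$ gives $\eta_1>0$ such that
\begin{equation}\label{inball}
u\ge\eta_1(\varrho-|\cdot-y|)^s\quad\text{in every ball }B_\varrho(y)\subset\Omega.
\end{equation}

Now let $x\in\Omega$ with $r:=\delta(x)<\varrho/2$. Choose $z\in\partial\Omega$ with $|x-z|=r$, and a ball $B_\varrho(y)\subset\Omega$ with $z$ on its boundary. Under our hypothesis on $\Omega$ the point $x$ need not lie on the segment $[z,y]$, so we use the lemma once more. Let $y_1\in[z,y]$ be the point with $|y_1-z|=r$, and let $D=B_{r/2}(y_1)$. Then $D\subset B_{3r}(x)$, and $u\ge2^{-s}\eta_1r^s$ on $D$ by \eqref{inball}. Lemma \ref{spread} with $x_0=x$ and $\kappa=2^{-s}\eta_1$ yields
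\[
u(x)\ge\eta_2\,\delta(x)^s,
\]
where $\eta_2>0$ does not depend on $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLQ} W. Chen, C. Li and S. Qi, A Hopf lemma and regularity for fractional $p$-Laplacians, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 3235--3252.

\bibitem{CFGQ} F. Colasuonno, F. Ferrari, P. Gervasio and A. Quarteroni, Some evaluations of the fractional $p$-Laplace operator on radial functions, arXiv:2112.08239.

\bibitem{DQ} L. M. Del Pezzo and A. Quaas, A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian, \emph{J. Differential Equations} 263 (2017), 765--778.

\bibitem{Dyda} B. Dyda, Fractional calculus for power functions, arXiv:1103.3387.

\bibitem{Getoor} R. K. Getoor, First passage times for symmetric stable processes in space, \emph{Trans. Amer. Math. Soc.} 101 (1961), 75--90.

\bibitem{Glasser} M. L. Glasser, A remarkable property of definite integrals, \emph{Math. Comp.} 40 (1983), 561--563.

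\bibitem{IMS} A. Iannizzotto, S. Mosconi and M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, \emph{Rev. Mat. Iberoam.} 32 (2016), 1353--1392; arXiv:1411.2956.

\bibitem{LZ} Z. Li and Q. Zhang, Sub-solutions and a point-wise Hopf's lemma for fractional $p$-Laplacian, arXiv:1905.00127.

\bibitem{OS} P. Ochoa and A. Salort, Hopf's lemmas and boundary point results for the fractional $p$-Laplacian, arXiv:2312.07734.

\bibitem{RS} X. Ros-Oton and J. Serra, Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains, \emph{Ann. Mat. Pura Appl.} 196 (2017), 1637--1668; arXiv:1512.07171.

\end{thebibliography}

\end{document}
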